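\documentclass[leqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{them}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{step}{Step}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}

\title{A short proof of the embedding theorem for left-ordered simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Darbinyan and Steenbock that each countable left-ordered group is an ordered subgroup of a finitely generated simple left-ordered group. The simple group is generated by six homeomorphisms of the positive reals that commute with multiplication by $9$. The proof relies only on three standard facts about Thompson's group $F$.

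With one change in the construction, the embedding is also Frattini, is isometric on finitely generated groups, and preserves computability of the order.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{left-order} on a group is a linear order $\prec$ such that $g\prec h$ implies $kg\prec kh$. Hall and Goryushkin showed that all countable groups occur as subgroups of finitely generated simple groups \cite{Hal74,Gor74}. For left-ordered groups, even the existence of one finitely generated simple example was open until the work of Hyde and Lodha \cite{HL19}. Further examples are given in \cite{MBT20,HLR21,HL23}.

\subsection{Embeddings that respect a left-order}

The purpose of this paper is to give a simpler proof of the following theorem.

\begin{them}[{Darbinyan--Steenbock \cite[Theorem 1]{DS22}}]\label{main1}
Let $G$ be a countable left-ordered group. Then there are a finitely generated simple left-ordered group $H$ and an order-preserving embedding $\iota\colon G\to H$.
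\end{them}

We also recover the refinements obtained in \cite{DS22}. An embedding $\iota\colon G\to H$ is \emph{Frattini} if $g$ and $g'$ are conjugate in $G$ whenever $\iota(g)$ and $\iota(g')$ are conjugate in $H$. It is \emph{isometric} if, for some finite generating sets $S$ of $G$ and $Z$ of $H$, the word lengths satisfy $|\iota(g)|_Z=|g|_S$ for all $g\in G$. A group is \emph{computably left-ordered} if its elements are enumerated so that multiplication and the order are computable. For a finitely generated group, this means that an algorithm tells whether a word represents a positive, a negative or the trivial element.

\begin{them}[{\cite[Remark 1.1 and Theorem 2]{DS22}}]\label{main2}
In Theorem \ref{main1}, one can choose $H$ and $\iota$ so that all of the following hold:
\begin{enumerate}
\item $\iota$ is a Frattini embedding;
\item if $G$ is finitely generated, then $\iota$ is isometric;
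\item if $G$ is computably left-ordered, then so is $H$.
\end{enumerate}
\end{them}

\begin{rem}
The Boone--Higman type theorem \cite[Theorem 4]{DS22} is deduced there from Theorem \ref{main2} and a result of Bludov and Glass \cite{BG09}, and that deduction applies unchanged. We do not treat \cite[Theorem 3]{DS22}, which concerns groups without an order.
\end{rem}

\subsection{Sketch of the construction}

The proof in \cite{DS22} first makes $G$ finitely generated, then makes it perfect by means of a splinter group, and finally adjoins it to a group of homeomorphisms of the suspension of a minimal subshift. The last two steps both rest on the finitely generated simple groups of Matte Bon and Triestino \cite{MBT20}. Our proof needs no perfect intermediate group, no subshift and no previously constructed finitely generated simple group.

\begin{step}[Embedding into a derived subgroup]
We embed $G$ into the derived subgroup of a group $P$ generated by three order-preserving permutations. This is the wreath product construction of B.~H.~Neumann and H.~Neumann \cite{NN59,Neu60}, in the form with powers of $2$ used by Darbinyan \cite{Dar15}. It is also the first step in \cite{DS22}. We include the short proof.
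\end{step}

\begin{step}[A simplicity criterion]
We let $P$ act on an interval. From this action, Thompson's group $F$ and the map $x\mapsto 2x$, we build a finitely generated group $H(P)$ that contains the derived subgroup of $P$. It acts on $(0,\infty)$ and commutes with $x\mapsto 9x$. We show that $H(P)$ is simple as soon as it contains no non-trivial power of this dilation.
\end{step}

\begin{step}[Choice of the action]
We let $P$ permute a dense family of intervals whose lengths are powers of $2$. All slopes in $H(P)$ are then powers of $2$, so no non-trivial power of $x\mapsto 9x$ occurs. This proves Theorem \ref{main1}. For Theorem \ref{main2} we use a generic action of $P$ instead.
\end{step}

The idea of excluding a central dilation by a condition on slopes is taken from Hyde and Lodha \cite{HL23}. By an observation of Belk recorded there, one of their groups consists of piecewise linear maps of $(0,\infty)$ that commute with $x\mapsto 2x$ and whose slopes are powers of $6$. Our group $B$ in Section \ref{S: dilation} is a variant of that group, with a very short proof of simplicity. The point of this paper is that the slope condition can be met in the presence of an arbitrary countable left-ordered group.

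The commutator argument in Lemma \ref{L: base} goes back to Higman and Epstein \cite{Hig54,Eps70}. Multiplying a generator by a displaced copy of its inverse is a familiar device, see \cite{KKL19,HLR21,Kat24}, and relation \eqref{E: square} plays the part of the splinter relation of \cite{Tho80,DS22}. The sources for Theorem \ref{main2} are indicated in Section \ref{S: refinements}.

\subsection{Plan of the paper}

Section \ref{S: prelim} lists the standard facts that we use. Step 2 is carried out in Section \ref{S: dilation} and Step 1 in Section \ref{S: derived}. Section \ref{S: proof 1} completes the proof of Theorem \ref{main1}, and Section \ref{S: refinements} proves Theorem \ref{main2}.

\section{Orders and Thompson's group}\label{S: prelim}

Groups act on the left. We write $[g,h]=ghg^{-1}h^{-1}$, and $K'$ is the derived subgroup of $K$.

\subsection{Orders from actions}

\begin{lem}\label{L: order}
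Let $K$ be a group of increasing bijections of a linearly ordered set. Let $x_0,x_1,\ldots$ be points such that only the identity fixes all of them. Then $K$ has a left-order in which $h\succ 1$ whenever $h(x_0)>x_0$.

This order is computable if $K$ is finitely generated, has decidable word problem, and there is an algorithm that, given a word $h$ and an index $i$, compares $h(x_i)$ with $x_i$.
\end{lem}

\begin{proof}
Order the sequences $(h(x_0),h(x_1),\ldots)$, $h\in K$, lexicographically. To find the sign of $h$, test whether $h=1$, and if not, search for the first $x_i$ that $h$ moves.
\end{proof}

\subsection{Thompson's group $F$}

A compact interval is \emph{dyadic} if its endpoints lie in $\Z[1/2]$. An increasing homeomorphism between dyadic intervals is \emph{dyadic} if it is piecewise affine, has finitely many breakpoints, all in $\Z[1/2]$, and its slopes are powers of $2$. The dyadic homeomorphisms of $I$ form a group $F_I$. We use the following facts, see \cite[Corollary 2.6, Theorem 4.1, Lemma 4.2, Theorem 4.3]{CFP96}.

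\begin{enumerate}
\item[(F1)] There is a dyadic homeomorphism between any two dyadic intervals. Each $F_I$ is isomorphic to Thompson's group, which is non-abelian and $2$-generated.
\item[(F2)] $F_I'$ consists of the elements that are the identity near both endpoints of $I$.
\item[(F3)] Every non-trivial normal subgroup of $F_I$ contains $F_I'$.
\end{enumerate}

\section{Groups of homeomorphisms commuting with a dilation}\label{S: dilation}

Let $\R_+=(0,\infty)$, and put
\[
z(x)=9x,\qquad d(x)=2x .
\]
Let $\C$ be the group of increasing homeomorphisms of $\R_+$ that commute with $z$. An increasing homeomorphism of a compact interval $I\subseteq[1,9]$ extends to $[1,9]$ by the identity, and then uniquely to an element of $\C$. We always identify it with this extension. In particular, $F_I\leqslant \C$ for every dyadic interval $I\subseteq [1,9]$.

\subsection{The group $B$}

Let $F=F_{[1,9]}$ and $B=\langle F,d\rangle\leqslant\C$.

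\begin{lem}\label{L: base}
Let $B\leqslant H\leqslant \C$ and suppose that $H\cap\langle z\rangle=1$. Then every non-trivial normal subgroup $N$ of $H$ contains $B$.
\end{lem}

\begin{proof}
Let $1\neq h\in N$. The continuous function $h(x)/x$ cannot take all its values in $9^{\Z}$, since it would then be constant and $h$ would lie in $\langle z\rangle$. So $h$ acts non-trivially on the circle $\R_+/\langle z\rangle$. Hence there is a dyadic interval $I\subset(1,9)$ whose image in the circle is moved off itself by $h$. For $u,v\in F_I$, the element $hu^{-1}h^{-1}$ then commutes with $u$ and $v$, so that
\[
[u,v]=[[u,h],v]\in N .
\]
As $F_I$ is non-abelian, $N\cap F\neq1$. By (F3), $F'\leqslant N$.

By (F2), the groups $dF_{[1,2]}d^{-1}=F_{[2,4]}$ and $d^{-1}F_{[8,9]}d=F_{[4,9/2]}$ lie in $F'$. So $N$ contains $F_{[1,2]}$ and $F_{[8,9]}$. These two groups realize all possible slopes at $1$ and at $9$, so together with $F'$ they generate $F$. Thus $F\leqslant N$.

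Finally, choose $f\in F$ with $f(2)=4$. The restriction of $f$ to $[2,18]$ is dyadic, because $f(x)=9f(x/9)$ on $[9,81]$. Therefore $d^{-2}fd\in\C$ fixes $1$ and is dyadic on $[1,9]$, that is, $d^{-2}fd\in F$. Modulo $N$ this says that $d^{-1}=1$.
\end{proof}

\subsection{The groups $H(P)$}

Let $P$ be a group with a finite generating set $Y$, acting faithfully on $[0,1]$ by increasing homeomorphisms. For $p\in P$ and $i\in\{1,2,3\}$, let $p^{(i)}\in\C$ be the copy of $p$ on $[2i,2i+1]$, that is, the extension of $x\mapsto p(x-2i)+2i$. The three maps $p\mapsto p^{(i)}$ are embeddings, and their images commute with one another.

\begin{df}\label{D: H}
For $y\in Y$ let $w_y=y^{(1)}\big(y^{(2)}\big)^{-1}$. The group $H(P)\leqslant\C$ is generated by $B$ and the elements $w_y$, $y\in Y$.
\end{df}

\begin{prop}\label{P: criterion}
The group $H(P)$ is finitely generated and contains $p^{(1)}$ for all $p\in P'$. If $H(P)\cap\langle z\rangle=1$, then $H(P)$ is simple.
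\end{prop}

\begin{proof}
By (F1), $H(P)$ is generated by $3+|Y|$ elements. Also by (F1), there is $u\in F$ that is the identity on $[2,3]$ and is $x\mapsto x+2$ on $[4,5]$, and there is $v\in F$ that is $x\mapsto x+2$ on $[2,5]$. Then
\[
uw_yu^{-1}=y^{(1)}\big(y^{(3)}\big)^{-1},\qquad vw_yv^{-1}=y^{(2)}\big(y^{(3)}\big)^{-1}.
\]
Let $p,q\in P$. A suitable word in the $w_y$ has the form $p^{(1)}\tilde p^{(2)}$, and a suitable word in the $uw_yu^{-1}$ has the form $q^{(1)}\tilde q^{(3)}$, with $\tilde p,\tilde q\in P$. The commutator of these two elements of $H(P)$ is $[p,q]^{(1)}$. This proves the first assertion.

For the second, let $N$ be a non-trivial normal subgroup. By Lemma \ref{L: base}, $B\leqslant N$, so $u,v\in N$. The relation
\begin{equation}\label{E: square}
uw_yu^{-1}=w_y\cdot vw_yv^{-1}
\end{equation}
becomes $w_y=w_y^2$ modulo $N$. Hence $w_y\in N$ for all $y\in Y$, and $N=H(P)$.
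\end{proof}

\section{Embeddings into derived subgroups}\label{S: derived}

From now on, $G$ is a countable left-ordered group. The trivial group embeds into any $H$ with all the required properties, so we assume $G\neq1$. Fix a sequence $s_0,s_1,\ldots$ of non-trivial elements that generate $G$; repetitions are allowed.

Order the set $X=\Z\times\Z\times G$ lexicographically. Define increasing bijections $a$, $b$, $c$ of $X$, and $\bar g$ for $g\in G$, by the following rules, where all points not mentioned are fixed:
\begin{align*}
a(m,n,k)&=(m+1,n,k),\\
b(0,n,k)&=(0,n+1,k),\\
c(2^i,n,k)&=(2^i,n,s_ik)\qquad\text{for } i\geqslant0 \text{ and } n\geqslant 0,\\
\bar g(0,0,k)&=(0,0,gk).
\end{align*}
Let $Y=\{a,b,c\}$ and $P=\langle Y\rangle$.

\begin{lem}\label{L: derived}
The map $g\mapsto\bar g$ embeds $G$ into $P'$.
\end{lem}

\begin{proof}
The map is an injective homomorphism, so it suffices to show that $\bar s_i\in P'$. The element $c_i=a^{-2^i}ca^{2^i}$ preserves the first coordinate $m$, and $b$ is trivial where $m\neq0$. So $[c_i,b]$ is trivial where $m\neq 0$. Where $m=0$, the element $c_i$ multiplies the last coordinate by $s_i$ if $n\geqslant0$, and $bc_i^{-1}b^{-1}$ multiplies it by $s_i^{-1}$ if $n\geqslant1$; they fix all other points with $m=0$. Hence $[c_i,b]=\bar s_i$.
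\end{proof}

\section{The embedding theorem}\label{S: proof 1}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $X$ and $P$ be as in Section \ref{S: derived}. Choose a bijection $\mu\colon X\to\{1/2,1/4,1/8,\ldots\}$, and for $\xi\in X$ let
\[
I_\xi=\Big(\sum_{\eta<\xi}\mu(\eta),\ \sum_{\eta\leqslant\xi}\mu(\eta)\Big).
\]
These open intervals are disjoint and are arranged in the order of $X$. Their total length is $1$, so their union $U$ is dense in $[0,1]$. Let $p\in P$ map each $I_\xi$ onto $I_{p\xi}$ by the increasing affine map. This is an increasing bijection of $U$, so it extends uniquely to a homeomorphism of $[0,1]$. We obtain a faithful action of $P$ on $[0,1]$. Let $H=H(P)$.

Consider the elements of $\C$ that, on some dense open set, are locally affine with slopes in $2^{\Z}$. They form a group. This group contains the generators of $H$, and it contains no $z^r$ with $r\neq0$. By Proposition \ref{P: criterion} and Lemma \ref{L: derived}, $H$ is finitely generated and simple, and $\iota(g)=\bar g^{(1)}$ defines an embedding of $G$ into $H$.

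Order $H$ by Lemma \ref{L: order}, using a dense sequence in $\R_+$ that starts at a point $x_0\in 2+I_{(0,0,1)}$. If $g\succ1$, then $\iota(g)(x_0)$ lies in $2+I_{(0,0,g)}$, hence to the right of $x_0$. So $\iota(g)\succ1$, and $\iota$ preserves the order.
\end{proof}

\section{Frattini, isometric and computable embeddings}\label{S: refinements}

We keep the group $P$ and change only its action on $[0,1]$. If $G$ is finitely generated, we fix a finite generating set $S\not\ni1$ and let $(s_i)$ run through $S$ periodically. Otherwise $(s_i)$ lists the non-trivial elements of $G$. In both cases, $(s_i)$ is computable when $G$ is computably left-ordered.

We order $P$ by Lemma \ref{L: order}, using an enumeration of $X$ that starts at $(0,0,1)$ and is computable when $G$ is. Then $g\succ1$ implies $\bar g\succ1$. Note that $P$ commutes with the action of $G$ on the last coordinate of $X$ by right multiplication.

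\subsection{A generic dynamical realization}

Let $A$ be the group of increasing affine maps of $\R$ with rational coefficients. We want an action of $P$ that satisfies no local relation with $A$. This is also the purpose of the modified dynamical realization in \cite{DS22}, which is obtained by controlling $2$-adic valuations. We use instead the usual genericity argument for free products, cf.\ \cite{MS12}.

\begin{lem}\label{L: generic}
There is an action of $P$ on $\R$ by increasing homeomorphisms that preserve $\Q$ and fix $0$ and $1$, such that
\begin{enumerate}
\item $p(1/2)>1/2$ for all $p\succ1$;
\item in the resulting action of $\Gamma=P*A$, no non-trivial element is the identity on a non-empty open interval.
\end{enumerate}
If $P$ is computably left-ordered, then its action on $\Q$ is computable.
\end{lem}

\begin{proof}
Let $L=P\times\Q$, ordered lexicographically, with $P$ acting on the first factor by left multiplication. Form the ordered sum
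\[
\Omega=L+\{o\}+L+\{o'\}+L,
\]
where $o$ and $o'$ are fixed by $P$. The order on $\Omega$ is dense and has no endpoints, and each non-trivial element of $P$ fixes exactly two points. We construct an order isomorphism between $\Q$ and $\Omega$, use it to transport the action of $P$ to $\Q$, and extend this action to $\R$.

The isomorphism is the union of an increasing sequence of finite order-preserving matchings. We start by matching $0$ with $o$, $1$ with $o'$, and $1/2$ with the point $(1,0)$ of the middle copy of $L$. This ensures (1). At every stage, each unmatched point of $\Q$ or $\Omega$ has infinitely many possible partners. We now perform, one after another, the following countably many tasks.
\begin{itemize}
\item For each point of $\Q$ or $\Omega$: match it, if it is still unmatched.
\item For each open interval $I$ with rational endpoints and each $\gamma=\alpha_np_n\cdots\alpha_1p_1$, where $n\geqslant1$, $\alpha_j\in A\setminus\{1\}$ and $p_j\in P\setminus\{1\}$: make $\gamma$ move a point of $I$.
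\end{itemize}
For a task of the second kind, pick an unmatched rational $x_0\in I$. Let $1\leqslant j\leqslant n$ and suppose that $x_{j-1}$ is defined and unmatched. Match it with a point $\omega_j$ such that $p_j\omega_j$ is still unmatched afterwards. This excludes only finitely many partners: the fixed points of $p_j$, and the points that $p_j$ sends to matched ones. Next, match $p_j\omega_j$ with a rational $x_j'$ such that $x_j:=\alpha_j(x_j')$ is still unmatched afterwards. Again only finitely many partners are excluded. At the end, $x_0$ is matched and $x_n$ is not. In the final action $p_j(x_{j-1})=x_j'$ for all $j$, so $\gamma(x_0)=x_n\neq x_0$.

Every non-trivial element of $\Gamma$ is conjugate either to such a $\gamma$ or to a non-trivial element of $P$ or $A$. The latter fix at most two rational points. This proves (2).

If $P$ is computably left-ordered, then the tasks can be listed effectively, and each choice can be made by searching for the first point that satisfies a decidable condition. So the isomorphism and the action are computable.
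\end{proof}

By (2), the restriction of this action to $[0,1]$ is faithful. For the rest of the paper, $H=H(P)$ is formed with this action, and $\iota(g)=\bar g^{(1)}$.

\subsection{Labels}

Let $h\in H$ and let $I\subset\R_+$ be a compact interval with rational endpoints. A \emph{table} for $h$ on $I$ is a subdivision of $I$ at finitely many rational points, together with, for each piece, an element of $\Gamma$ that agrees with $h$ on that piece. We call this element the \emph{label} of the piece. It is unique by Lemma \ref{L: generic}(2).

The generators of $H$ and their inverses have evident tables. For $d$ and the elements of $F$, the labels are elements of $A$ with slope in $2^{\Z}$. For $p^{(i)}$, the label on $9^r[2i,2i+1]$ is $\alpha p\alpha^{-1}$, where $\alpha(x)=9^r(x+2i)$, and the label elsewhere is $1$. Given tables for $h$ on $I$ and for $h'$ on $h(I)$, we get a table for $h'h$ on $I$ by adding the preimages of the cut points of $h'$ and multiplying labels. So every element of $H$ has tables.

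Let $\lambda(h,x)\in\Gamma$ be the label of $h$ immediately to the right of $x\in\R_+$. Then
\begin{equation}\label{E: cocycle}
\lambda(h'h,x)=\lambda(h',h(x))\,\lambda(h,x).
\end{equation}

\begin{lem}\label{L: simple again}
The group $H$ is finitely generated and simple, and has a left-order for which $\iota\colon G\to H$ is an order-preserving embedding.
\end{lem}

\begin{proof}
Let $\sigma\colon\Gamma\to\Q_{>0}$ be the homomorphism that is trivial on $P$ and sends an affine map to its slope. It sends the labels of the generators of $H$ into $2^{\Z}$, and hence, by \eqref{E: cocycle}, all labels of elements of $H$. As $\sigma(z^r)=9^r$, we get $H\cap\langle z\rangle=1$. So Proposition \ref{P: criterion} applies.

Order $H$ by Lemma \ref{L: order}, using a computable enumeration of $\Q_{>0}$ that starts at $5/2$. If $g\succ1$, then $\iota(g)(5/2)=2+\bar g(1/2)>5/2$.
\end{proof}

\subsection{Conjugacy and word length}

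Belk and Zaremsky bound word length in twisted Brin--Thompson groups by means of a cocycle \cite{BZ22}. The labels can be used in the same way, and they detect conjugacy as well.

\begin{lem}\label{L: Frattini}
The embedding $\iota$ is Frattini. If $G$ is finitely generated, then $\iota$ is isometric.
\end{lem}

\begin{proof}
Let $\pi\colon\Gamma\to P$ be the retraction that is trivial on $A$. By \eqref{E: cocycle}, the formula
\[
h\cdot(x,\xi)=\big(h(x),\ \pi(\lambda(h,x))\,\xi\big)
\]
defines an action of $H$ on $\R_+\times X$. Write this set as $V\times G$, where $V=\R_+\times\Z\times\Z$. The action commutes with right multiplication on the factor $G$. The element $\pi(\lambda(\iota(g),x))$ is always $1$ or $\bar g$, and it is $\bar g$ for $x=2$. Hence, with $v_0=(2,0,0)$:
\begin{itemize}
\item the last coordinate of $\iota(g)\cdot(v,k)$ is $k$ or $gk$;
\item $\iota(g)\cdot(v_0,1)=(v_0,g)$.
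\end{itemize}

Suppose that $h\,\iota(g)=\iota(g')\,h$, where $h\in H$ and $g,g'\in G$. We may assume $g\neq1$. Write $h\cdot(v_0,1)=(v,k)$ and apply both sides to $(v_0,1)$. The left side gives $(v,kg)$. The right side gives a point with last coordinate $k$ or $g'k$. As $g\neq1$, it follows that $kg=g'k$. So $\iota$ is Frattini.

Now let $G$ be finitely generated. Let $Z$ consist of $d$, two generators of $F$, the elements $w_a,w_b,w_c$, and $\iota(S)$. Clearly $|\iota(g)|_Z\leqslant|g|_S$. At each point of $V\times G$, an element of $Z^{\pm1}$ multiplies the last coordinate on the left by an element of $S^{\pm1}\cup\{1\}$, since this is true of $a$, $b$, $c$ and $\bar s$, $s\in S$, acting on $X$. As $\iota(g)$ sends $(v_0,1)$ to $(v_0,g)$, we get $|g|_S\leqslant|\iota(g)|_Z$.
\end{proof}

\subsection{The word problem}

In this subsection $G$ is computably left-ordered. The next lemma is a version of a result of Darbinyan \cite{Dar15}.

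\begin{lem}\label{L: computable P}
The left-order on $P$ is computable.
\end{lem}

\begin{proof}
The action of $P$ on $X$ is computable, so by Lemma \ref{L: order} it suffices to solve the word problem. Let $w$ be a word of length $\ell\geqslant1$ in $Y^{\pm1}$, let $e$ be its exponent sum in $a$, and choose $j$ with $2^{j-1}>2\ell$. Since $P$ commutes with right multiplication, $w=1$ if and only if $w$ fixes all points $(m,n,1)$. We claim that it is enough to test the finitely many points with $|m|\leqslant2^j+\ell$ and $|n|\leqslant\ell+1$.

While the letters of $w$ are applied to $(m,n,1)$, the first two coordinates stay within $\ell$ of $m$ and $n$. If $|n|>\ell$, the second coordinate keeps its sign, so replacing $n$ by whichever of $\pm(\ell+1)$ has that sign does not affect whether the point is fixed. For $m$, let $W=[m-\ell,m+\ell]$ and $E=\{0,1,2,4,8,\ldots\}$. There are three cases.
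\begin{itemize}
\item $W$ does not meet $E$. Then $w(m,n,1)=(m+e,n,1)$, and we may replace $m$ by $-\ell-1$.
\item $W$ contains $2^i$ with $i\geqslant j$. Then $W\cap E=\{2^i\}$, so $w(m,n,1)=(m+e,n,s_i^r)$, where $r$ depends only on $w$, $m-2^i$ and $n$. As $G$ is torsion-free and $s_i\neq1$, the point is fixed if and only if $e=r=0$. So we may replace $m$ by $m-2^i+2^j$.
\item $W$ contains an element of $E$ smaller than $2^j$. Then $|m|\leqslant2^j+\ell$ already.
\end{itemize}
This proves the claim.
\end{proof}

\begin{lem}\label{L: computable H}
The left-order on $H$ is computable.
\end{lem}

\begin{proof}
By Lemma \ref{L: computable P} and the normal form for free products, equality in $\Gamma=P*A$ is decidable. By Lemma \ref{L: generic}, the action of $\Gamma$ on $\Q$ is computable. Hence the procedure for multiplying tables is effective, and from a word $h$ in the generators of $H$ we can compute a table for $h$ on $[1,9]$. Since $h$ commutes with $z$ and labels are unique, $h=1$ if and only if all labels in this table are trivial. So $H$ has decidable word problem. Its action on $\Q_{>0}$ is computable, and Lemma \ref{L: order} applies.
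\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{L: simple again}, $H$ and $\iota$ satisfy Theorem \ref{main1}. Lemma \ref{L: Frattini} gives (1) and (2), and Lemma \ref{L: computable H} gives (3).
\end{proof}

\end{document}
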